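\documentclass[pra,onecolumn]{revtex4}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\artanh}{artanh}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent\emph{Proof.}\ }{\hfill$\square$\par\medskip}

\begin{document}

\title{Dark Solitary Waves in Compensating Linear and Nonlinear Potentials:
Instability, Embedded Modes, and Stable Step Widths}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We analyze the stationary dark solitary wave at the center of a step in the interaction strength of a Bose-Einstein condensate whose background density is held constant by a compensating linear potential. Perturbation theory and computations for weak steps have indicated that this wave is unstable at every step width. We treat steps of arbitrary height $\Delta g$, which we measure in units of the background interaction strength. We prove that the wave is exponentially unstable at every width if $-1<\Delta g\le 1$ and $\Delta g\neq0$, and that it is unstable at all but finitely many widths for any larger height. We then show that the exceptional widths exist: a square or sufficiently sharp step with $\Delta g\ge 19$ has at least two widths at which the wave is linearly stable. At these widths, the wave's negative-energy mode emits no sound and is a bound state in the Bogoliubov continuum. Stable widths also occur for every sufficiently tall, localized, symmetric bump, and we derive the law $z_0\propto\Delta g^{-2/3}$ for one of them, including its prefactor.
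\end{abstract}

\maketitle

\section{Introduction}

Dark solitary waves are among the basic nonlinear excitations of repulsive Bose-Einstein condensates (BECs), and they are well described by the Gross-Pitaevskii (GP) equation \cite{review}. Because they are excited states, their spectra can include a mode of negative energy. In a parabolic trap, the spectrum is discrete and this mode can oscillate indefinitely. When a wave is instead pinned by a localized defect in an otherwise uniform gas, the mode lies in a continuum of sound waves, and the emission of sound amplifies it.

Feshbach resonances allow one to create such defects in the interaction strength \cite{Tak}. Holmes, Porter, Kr\"uger, and Kevrekidis \cite{HPKK} proposed pairing a step in the interaction strength with a step in the linear potential so that the background density is constant. Using effective-potential theory and Bogoliubov-de Gennes (BdG) computations for step heights of magnitude $0.1$ and $0.2$, they concluded that the dark solitary wave in the step is unstable for all step widths. Their analysis builds on that of Pelinovsky and Kevrekidis \cite{Pel}, who proved instability in weak localized potentials under nondegeneracy assumptions. Subsequent studies of dark waves at potential and nonlinearity steps \cite{Tsitoura} also used perturbation theory. Beyond weak defects, real instabilities have been established through a Maslov index \cite{JMS} and for a repulsive point defect \cite{ILR}, but those arguments do not detect oscillatory instabilities. Eigenvalue counts \cite{Pel,CP} leave open whether the negative-energy mode becomes complex or remains embedded in the continuum. For small excited states on a zero background, the former occurs when a Fermi golden rule coefficient is nonzero \cite{TY}, and Cuccagna \cite{Cuc} sketched a way to manufacture examples of the latter.

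In the present paper, we study this alternative for the steps of Ref.~\cite{HPKK} without assuming that they are weak. We prove the conclusion of Ref.~\cite{HPKK} for every width and edge sharpness when the interaction strength is lowered in the step or is raised by up to a factor of $2$. For taller steps, we prove that it holds apart from finitely many widths. Our main finding is that it \emph{fails} for tall steps, which have widths at which the dark solitary wave is linearly stable. The sound that is generated inside the step then cancels the sound that is generated outside of it. To our knowledge, these are the first examples of linearly stable black solitary waves pinned by a localized defect in the cubic GP equation on the line. All of our arguments are analytical.

We proceed as follows. We first describe the model and state our results. We then reduce the stability problem to two scalar conditions on one positive solution of the BdG equations, and we use this reduction to prove instability at low contrast. Next, we establish the existence, location, and finiteness of the stable widths. We close with a summary and some open questions.

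\section{Model and Setup}

We consider the quasi-one-dimensional GP equation with nonlinearity coefficient $g(z)$ and compensating linear potential $V(z)=1-g(z)$. After removing the phase $e^{-it}$, it reads
\begin{equation}\label{gpe}
 i\Psi_t=-\tfrac12\Psi_{zz}+g(z)\left(|\Psi|^2-1\right)\Psi\,.
\end{equation}
The steps of Ref.~\cite{HPKK} are
\begin{equation}\label{step}
 g(z)=1+\frac{\Delta g}{2}\left[\tanh\frac{z+z_0}{s}-\tanh\frac{z-z_0}{s}\right],
\end{equation}
where $2z_0>0$ is the width, $\Delta g>-1$ is the height, and $s=0$ denotes the square step.

More generally, a \emph{profile} is an even, measurable function with $0<g_{\min}\le g\le g_{\max}<\infty$ that converges exponentially to a constant $g_\infty$. A nonconstant profile is a \emph{bump} if it is nonincreasing for $z>0$, and it is a \emph{well} if it is nondecreasing there. The step (\ref{step}) is a bump for $\Delta g>0$ and a well for $\Delta g<0$. Rescaling $z$ and $t$ replaces $g(z)$ by $\lambda^2g(\lambda z)$ and does not affect stability.

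The centered dark solitary wave is the odd solution of
\begin{equation}\label{stat}
 \phi''=-2gD\phi\,,\qquad D\equiv1-\phi^2\,,
\end{equation}
with $0<\phi<1$ for $z>0$ and $\phi(\infty)=1$. It exists because $\tanh(\sqrt{g_{\min}}\,z)$ and $\tanh(\sqrt{g_{\max}}\,z)$ are ordered sub- and supersolutions on $z>0$. It is unique: on a maximal interval where two solutions satisfy $\phi_1>\phi_2$, the Wronskian $\phi_1'\phi_2-\phi_1\phi_2'$ would increase strictly from a nonnegative value to a nonpositive one. For $z>0$, the wave is increasing and concave, and it satisfies
\begin{equation}\label{gbar}
 (\phi'^2)'=g\,(D^2)'\,,\qquad \phi'^2=\bar gD^2\,,\qquad
 \bar g(z)\equiv-\frac{1}{D(z)^2}\int_z^\infty g\,(D^2)'\,dz'\,.
\end{equation}
The function $\bar g(z)$ is a weighted average of $g$ over $(z,\infty)$.

Writing $\Psi=\phi+\alpha+i\beta$ with $\alpha$ and $\beta$ real and linearizing gives
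\begin{equation}\label{lin}
 \alpha_t=L_-\beta\,,\quad \beta_t=-L_+\alpha\,,\qquad
 L_-=-\tfrac12\partial_z^2-gD\,,\quad L_+=L_-+2g\phi^2\,.
\end{equation}
We call the wave \emph{unstable} if Eq.~(\ref{lin}) has a square-integrable mode proportional to $e^{-i\omega t}$ with $\mathrm{Im}\,\omega>0$. We call it \emph{linearly stable} if there is a constant $K$ such that all solutions satisfy
\begin{equation}\label{bound}
 \sup_{t\in\mathbb{R}}\left(\|\alpha\|_{H^1}+\|\phi\beta_z-\phi'\beta\|_{L^2}\right)\le K\left(\|\alpha(0)\|_{H^1}+\|\beta(0)\|_{H^1}\right).
\end{equation}
The left side controls the perturbations of both the density and the current. We impose no symmetry on the perturbations.

\begin{theorem}\label{T1}
Fix $s\ge0$ and $\Delta g>-1$ with $\Delta g\ne0$ in Eq.~(\ref{step}). For each $z_0>0$, the dark solitary wave is either unstable or linearly stable. Let $\mathcal S$ be the set of $z_0$ for which it is linearly stable.

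(a) If $\Delta g\le1$, then $\mathcal S$ is empty. More generally, the wave is unstable for every well and for every bump with $g_{\max}\le2g_{\min}$.

(b) The set $\mathcal S$ is always finite.

(c) For each $\Delta g\ge19$, there is an $s_0>0$ such that, for $0\le s<s_0$, the set $\mathcal S$ has a point on each side of $z_0=7/(8\sqrt{1+\Delta g})$.
\end{theorem}

\begin{theorem}\label{T2}
Let $G\ge0$ be even, bounded, nonincreasing on $(0,\infty)$, and exponentially decaying, with moments $M_j=\int_0^\infty y^jG(y)\,dy>0$. Let $g(z)=1+\Delta g\,G(z/z_0)$. For all sufficiently large $\Delta g$, the dark solitary wave is linearly stable for at least two values of $z_0$. One of them satisfies
\begin{equation}\label{law}
 z_0=\left[\left(8M_0^3M_2\right)^{-1/6}+o(1)\right]\Delta g^{-2/3}\qquad\text{as }\Delta g\to\infty\,.
\end{equation}
\end{theorem}

For the square step, the prefactor in Eq.~(\ref{law}) is $(3/8)^{1/6}$. Theorem \ref{T2} also covers the steps (\ref{step}) with any fixed ratio $s/z_0$.

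\section{Stability of Dark Solitary Waves. Part I: General Analysis}

\subsection{Bogoliubov-de Gennes Analysis}

The ansatz $\Psi=\phi+ue^{-i\omega t}+v^*e^{i\omega^*t}$ gives the BdG equations
\begin{equation}\label{bdg}
 (L_--\omega)u=-g\phi^2(u+v)\,,\qquad (L_-+\omega)v=-g\phi^2(u+v)\,.
\end{equation}
With $u=(a-\omega b)/2$ and $v=(a+\omega b)/2$, they become
\begin{equation}\label{ab}
 L_+a=-\omega^2b\,,\qquad L_-b=-a\,.
\end{equation}
We also use Eq.~(\ref{ab}) at $\omega=0$. The equation $L_-f=0$ is solved by $\phi$ and by an even, linearly growing function $\chi$ with $\chi(0)=1$, so it has no nonzero $L^2$ solution.

We need two standard identities. The first is Green's identity
\begin{equation}\label{green}
 \int_0^\infty\left(fL_\pm h-hL_\pm f\right)dz=\tfrac12\left(fh'-f'h\right)(0)\,,
\end{equation}
which holds when there is no contribution from infinity. The second is the factorization
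\begin{equation}\label{fact}
 \langle L_-f,f\rangle=\frac12\int_{\mathbb R}\frac{(\phi f'-\phi'f)^2}{\phi^2}\,dz\qquad\text{for real }f\in H^1\text{ with }f(0)=0\,.
\end{equation}
For such $f$, it follows that $\langle L_+f,f\rangle\ge2\int g\phi^2f^2dz$. Combining this with $\langle L_+f,f\rangle\ge\frac12\|f'\|^2-g_{\max}\|f\|^2$ shows that $\langle L_+f,f\rangle$ controls $\|f\|_{H^1}^2$ when $f(0)=0$.

\begin{lemma}\label{L1}
For each $\omega\ge0$, the solutions of Eq.~(\ref{ab}) that decay exponentially as $z\to+\infty$ form a one-dimensional space. If $\omega>0$, this space contains every solution in $L^2(0,\infty)$. It is spanned by a solution with $a(0)=1$ and with $a>0$ and $b>0$ on $[0,\infty)$.
\end{lemma}

\begin{pf}
The coefficients converge exponentially. The limiting system has exponents $\pm\kappa$, where $\kappa^2/2=g_\infty+\sqrt{g_\infty^2+\omega^2}$, and a purely imaginary pair, which is nonzero for $\omega>0$. Standard asymptotic integration \cite{CL} yields the first two claims and a solution that is asymptotic to $(\kappa^2/2,1)e^{-\kappa z}$. This solution is positive for large $z$. Because $L_-\phi=0$, it satisfies
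\begin{equation}\label{wr}
 \phi'a-\phi a'=2\int_z^\infty\phi\,(2g\phi^2a+\omega^2b)\,dz'\,,\qquad
 \phi'b-\phi b'=2\int_z^\infty\phi\,a\,dz'\,.
\end{equation}
As long as $a$ and $b$ are positive to the right of $z>0$, both $a/\phi$ and $b/\phi$ are therefore decreasing there. Hence neither can reach $0$ as $z$ decreases. Setting $z=0$ in Eq.~(\ref{wr}) gives $a(0)>0$ and $b(0)>0$.
\end{pf}

From now on, $(a,b)$ and $(u,v)$ denote this \emph{decaying solution}. Note that $|u|\le v$ and $v>0$.

\begin{lemma}\label{L2}
Let profiles $g_n$ with common bounds $g_{\min}$ and $g_{\max}$ converge almost everywhere to a profile $g$, and let $\omega_n\to\omega\ge0$. Then the values and derivatives of the decaying solutions at $z=0$ converge to those for $(g,\omega)$.
\end{lemma}

\begin{pf}
The $\tanh$ bounds, compactness, and uniqueness give $\phi_n\to\phi$ locally uniformly. Rescale the decaying solutions so that their Cauchy data at $0$ have unit length. A subsequence converges locally to a nonzero solution for $(g,\omega)$. There is a $Z$, independent of $n$, beyond which $\phi_n^2\ge2/3$ and hence $a_n''\ge2g_{\min}a_n$. By the maximum principle, $a_n$ decays exponentially at a uniform rate. By Eq.~(\ref{wr}), so does $b_n$. The limit is thus a nonzero multiple of the decaying solution.
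\end{pf}

Equations (\ref{stat}) and (\ref{gbar}) give $L_+D=(\bar g-g)D^2$. Green's identity then yields
\begin{equation}\label{aprime}
 \tfrac12a'(0)=\int_0^\infty(g-\bar g)D^2a\,dz-\omega^2\int_0^\infty Db\,dz\,.
\end{equation}
For a well, $g\le\bar g$ (and not identically), so $a'(0)<0$ for all $\omega\ge0$. For a bump, $g\ge\bar g$, so $a'(0)>0$ at $\omega=0$. In both cases, the decaying solution of $L_+a=0$ extends neither evenly nor oddly. Consequently, $L_+$ is invertible for every bump and every well.

\subsection{A Criterion for Stability}

\begin{proposition}\label{P1}
Let $g$ be a bump or a well. If
\begin{equation}\label{crit}
 a'(0)=b'(0)=0\qquad\text{for some }\omega>0\,,
\end{equation}
then this $\omega$ is unique and the dark solitary wave is linearly stable. Otherwise, the wave is unstable.
\end{proposition}

\begin{pf}
\emph{Stability.} Under condition (\ref{crit}), the even extensions of $a$ and $b$ solve Eq.~(\ref{ab}) on $\mathbb R$, and $\langle a,b\rangle>0$. For two such solutions, the symmetry of $L_\pm$ gives $\langle a_1,b_2\rangle=\langle a_2,b_1\rangle$ and $\omega_2^2\langle a_1,b_2\rangle=\omega_1^2\langle a_2,b_1\rangle$. Positivity then forces $\omega_1=\omega_2$.

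Decompose a solution of Eq.~(\ref{lin}) as $\alpha=\xi a+\alpha_1$ and $\beta=\eta b+\beta_1$, with $\langle\alpha_1,b\rangle=\langle\beta_1,a\rangle=0$. Then $\dot\xi=-\eta$ and $\dot\eta=\omega^2\xi$, so $\xi$ and $\eta$ are bounded. The pair $(\alpha_1,\beta_1)$ solves Eq.~(\ref{lin}) and conserves $Q=\langle L_+\alpha_1,\alpha_1\rangle+\langle L_-\beta_1,\beta_1\rangle$.

Because $a(0)$ and $b(0)$ are nonzero, we can write $\alpha_1=\xi_1a+\tilde\alpha$ and $\beta_1=\eta_1b+\tilde\beta$ with $\tilde\alpha(0)=\tilde\beta(0)=0$. The orthogonality conditions and Eq.~(\ref{ab}) give
\begin{equation}
 Q=\langle L_+\tilde\alpha,\tilde\alpha\rangle+\langle L_-\tilde\beta,\tilde\beta\rangle+\langle a,b\rangle\left(\omega^2\xi_1^2+\eta_1^2\right).
\end{equation}
By Eq.~(\ref{fact}), all terms are nonnegative, and they control $\|\tilde\alpha\|_{H^1}$, $\|\phi\tilde\beta_z-\phi'\tilde\beta\|_{L^2}$, $\xi_1$, and $\eta_1$. This proves the bound (\ref{bound}). The bound excludes growing modes, because a mode with $\alpha=0$ has $L_-\beta=0$.

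\emph{Instability.} As in Refs.~\cite{Pel,CP}, we use Pontryagin's theorem \cite{Pont}. It states that if a Hilbert space carries a bounded, boundedly invertible Hermitian form with finite negative index $n$, then every bounded operator that is symmetric for this form has an $n$-dimensional nonpositive invariant subspace. In particular, such an operator has an eigenvector if $n\ge1$.

A wide cutoff of the constant function shows that $L_-$ has a negative direction. Hence so does $M=L_-+\mu L_+^{-1}$ for some small $\mu>0$. The essential spectrum of $M$ is the range of $k^2/2+\mu/(k^2/2+2g_\infty)$ for real $k$, which has a positive lower bound. If $M$ is invertible, we apply Pontryagin's theorem in $H^1$ to the form $\langle M\cdot,\cdot\rangle$ and the injective operator $M^{-1}L_+^{-1}$. If it is not, we take an element of its kernel. In either case, we obtain a nonzero $f\in H^2$ and an $\omega^2\in\mathbb C$ with $L_-f=\omega^2L_+^{-1}f$.

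The pair $(-L_-f,f)$ is an $L^2$ solution of Eq.~(\ref{ab}), and $\omega\neq0$ because $L_-$ has no kernel. Suppose that $\omega^2>0$. By Lemma \ref{L1}, the even and odd parts of this pair are multiples of the decaying solution on $z>0$. The odd part vanishes because $a(0)\neq0$, so condition (\ref{crit}) holds. If condition (\ref{crit}) fails, we therefore have $\omega^2\notin[0,\infty)$, and one of its square roots has a positive imaginary part.
\end{pf}

\subsection{Instability at Low Contrast}

\begin{proposition}\label{P2}
If a profile satisfies $g_{\max}\le2g_{\min}$, then $b'(0)<0$ for every $\omega\ge0$.
\end{proposition}

\begin{pf}
We rescale so that $\frac12\le g\le1$. Green's identity gives $b'(0)=-2\int_0^\infty\chi a\,dz$. It suffices to find a function $\zeta\ge0$ of at most linear growth with $\zeta(0)=\zeta'(0)=0$ and $E\equiv\chi+L_+\zeta>0$ for $z>0$. Indeed, Green's identity then gives
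\begin{equation}
 \int_0^\infty\chi a\,dz=\int_0^\infty Ea\,dz+\omega^2\int_0^\infty\zeta b\,dz>0\,.
\end{equation}

Let $P$ denote $\phi'$ as a function of $\phi$. Integrating $(\chi/\phi)'=-P(0)/\phi^2$ gives
\begin{equation}
 X\equiv1-\chi=\phi\int_0^\phi\left[\frac{P(0)}{P(x)}-1\right]\frac{dx}{x^2}\,.
\end{equation}
By Eq.~(\ref{gbar}), the quantity $P(0)^2/P^2-1$ lies between $\frac12$ and $2$ times $D^{-2}-1$. It follows that $P(0)/P-1$ lies between $\frac12$ and $2$ times $D^{-1}-1$. With $y=\phi^2$, we obtain
\begin{equation}\label{X}
 \tfrac12\phi\artanh\phi\le X\le2\phi\artanh\phi=2\sum_{n\ge1}\frac{y^n}{2n-1}\,.
\end{equation}

We choose $\zeta=X-\phi^4/3$, which is nonnegative by Eq.~(\ref{X}). Direct calculation gives
\begin{equation}
 L_+X=g(y-1+2yX)\,,\qquad L_+\phi^4=-6\bar gy(1-y)^2+gy^2(3-y)\,.
\end{equation}
Because $\bar g\ge\frac12$, we have
\begin{equation}
 E\ge1-X+y(1-y)^2+g\left(y-1+2yX-y^2+\tfrac13y^3\right).
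\end{equation}
The right side is affine in $g$, so we need only check $g=1$ and $g=\frac12$.

For $g=1$, it equals $y(2-3y+\frac43y^2)-(1-2y)X$. This is positive for $y\ge\frac12$, as the quadratic has no real roots. For $0<y<\frac12$, Eq.~(\ref{X}) gives $(1-2y)X\le2y-\frac{10}3y^2$, which leaves at least $\frac13y^2+\frac43y^3$.

For $g=\frac12$, it equals $\frac12+\frac32y-\frac52y^2+\frac76y^3-(1-y)X$. Equation (\ref{X}) gives $(1-y)X\le2y-\frac43y^2-\frac4{15}y^3$. Therefore, $30$ times this expression is at least
\begin{equation}
 15-15y-35y^2+43y^3=43y(y-0.7)^2+\left(25.2y^2-36.07y+15\right),
\end{equation}
which is positive because the last quadratic has no real roots.
\end{pf}

Condition (\ref{crit}) thus fails for bumps with $g_{\max}\le2g_{\min}$. By Eq.~(\ref{aprime}), it also fails for wells. Together with Proposition \ref{P1}, this proves the dichotomy in Theorem \ref{T1} and part (a).

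\section{Stability of Dark Solitary Waves. Part II: Stable Step Widths}

\subsection{Continuation in the Width}

Let $g$ be a bump. Equation (\ref{aprime}) gives $v'(0)>0$ at $\omega=0$. For $\omega\ge g_{\max}$, we have $v''=2(\omega-gD)v+2g\phi^2a>0$, and hence $v'(0)<0$. The zeros of $v'(0)$ therefore form a nonempty compact subset of $(0,g_{\max})$. At each of them,
\begin{equation}\label{ub}
 \omega\,b'(0)=-u'(0)\,.
\end{equation}
We call the bump \emph{positive} if $b'(0)>0$ at all of these zeros and \emph{negative} if $b'(0)<0$ at all of them. By Lemma \ref{L2}, both properties persist under small changes of the bump in the sense of that lemma.

\begin{lemma}\label{L3}
Consider either the steps (\ref{step}) with fixed $s$ and $\Delta g>0$ or the bumps of Theorem \ref{T2} with fixed $\Delta g>0$. All sufficiently narrow and all sufficiently wide members are negative. Between a negative member and a positive one, there is a width at which the wave is linearly stable.
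\end{lemma}

\begin{pf}
As $z_0\to0$ or $z_0\to\infty$, the profile converges almost everywhere to a constant. The first claim follows from Proposition \ref{P2} and Lemma \ref{L2}.

For the second, consider the rectangle in which $0\le\omega\le g_{\max}$ and $z_0$ lies between the two given values. The continuous function $v'(0)$ has opposite signs on the sides $\omega=0$ and $\omega=g_{\max}$. Let $\vartheta(z_0)$ be affine and equal to $-1$ and $+1$ at the negative and positive members, respectively. By compactness, $b'(0)+K\vartheta|v'(0)|$ has opposite signs on the other two sides when $K$ is large. The Poincar\'e-Miranda theorem \cite{Mir} gives a common zero of these two functions. At this point, $\omega>0$ and $v'(0)=b'(0)=0$, which is condition (\ref{crit}).
\end{pf}

\subsection{Square Steps}

\begin{proposition}\label{P3}
The square step with $\Delta g\ge19$ and $z_0=7/(8\sqrt{1+\Delta g})$ is positive.
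\end{proposition}

\begin{pf}
After rescaling, $g=1$ for $|z|<\ell=7/8$ and $g=d^2\le1/20$ for $|z|>\ell$. We fix an $\omega$ with $v'(0)=0$ and show that $u'(0)<0$.

\emph{1. The solitary wave.} Let $x=\phi(\ell)$. Outside of the step, $\phi'=dD$. Inside of it, we compare $\phi$ to $S(z)=\sin(\sqrt2z)/\sin(\sqrt2\ell)$, for which
\begin{equation}
 0.489<S'(\ell)<0.490\,,\qquad\int_0^\ell S^2dz<0.368\,,\qquad\int_0^\ell S^4dz<0.25\,.
\end{equation}
Because $(S\phi'-S'\phi)'=2S\phi^3\ge0$, we have $\phi\le xS$ on $[0,\ell]$, and hence
\begin{equation}
 0.489\,x\le d(1-x^2)\le0.49\,x+0.5\,x^3\,.
\end{equation}
The first inequality and $d<0.2237$ give $x<0.39$. The second gives $d/x<0.63$ if $x\le0.35$, whereas $d/x<0.2237/0.35$ if $x>0.35$. Thus,
\begin{equation}\label{xb}
 x<0.39\,,\qquad \frac dx<0.64\,,\qquad\frac6\ell\int_0^\ell\phi^2dz<0.385\,.
\end{equation}
Let $r=z/\ell$. Concavity gives $\phi\ge xr$, so $\phi''\le-2(1-x^2)xr$. Integrating with the boundary values $0$ and $x$ yields $\phi\ge xr[1+0.216(1-r^2)]$. Therefore,
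\begin{equation}\label{phib}
 \phi^2\ge x^2r^2\left[1+0.43(1-r^2)\right]\qquad\text{on }[0,\ell]\,.
\end{equation}

\emph{2. The outer solution.} Define $\sigma>1$ by $2\omega=d^2(\sigma^2-\sigma^{-2})$, and let $\tau=d\sigma$ and $\kappa=d(\sigma+\sigma^{-1})$. For $z\ge\ell$, the decaying solution is proportional to
\begin{equation}\label{outer}
 u=e^{-\kappa z}(\sigma^{-1}+\phi)^2\,,\qquad v=e^{-\kappa z}(\sigma+\phi)^2\,.
\end{equation}
These are the known squared eigenfunctions of the homogeneous dark soliton \cite{CCH}, and one can verify them by substitution. Let $Y=-v'/v$, so that $Y(\ell)=\kappa-2d(1-x^2)/(\sigma+x)$. Because $x<1/2$, we have $\sigma+x\le2\sigma(1-x^2)$. Hence
\begin{equation}\label{Yb}
 \tau-d^2/\tau\le Y(\ell)\le\tau\,,\qquad 2\omega=\tau^2-d^4/\tau^2\,.
\end{equation}

\emph{3. The frequency.} On $[0,\ell]$, the BdG equations are
\begin{equation}\label{inner}
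 u''+(2+2\omega)u=2\phi^2(2u+v)\,,\qquad v''+(2-2\omega)v=2\phi^2(2v+u)\,.
\end{equation}
Because $|u|\le v$, we obtain $Y(0)=0$ and
\begin{equation}\label{ric}
 Y^2+2-2\omega-6\phi^2\le Y'\le Y^2+2-2\omega\,.
\end{equation}

Suppose that $\tau\le0.895$, so that $2-2\omega-0.385>0.81$. With $f=\cos(0.9z)$, Eq.~(\ref{ric}) gives $(Yf^2)'\ge(2-2\omega-6\phi^2)f^2-f'^2$. Since $\phi^2$ increases and $f^2$ decreases, Chebyshev's integral inequality and Eq.~(\ref{xb}) give $\int_0^\ell6\phi^2f^2dz\le0.385\int_0^\ell f^2dz$. Therefore,
\[
 Y(\ell)f(\ell)^2\ge\int_0^\ell(0.81f^2-f'^2)\,dz=-f(\ell)f'(\ell)\,.
\]
Because $0.9\ell>\pi/4$, this implies that $Y(\ell)>0.9$, which contradicts Eq.~(\ref{Yb}).

Suppose instead that $2\omega\ge1.2$. Then $Y'\le Y^2+0.8$. Because $\sqrt{0.8}\,\ell<\pi/4$, this gives $Y(\ell)<\sqrt{0.8}$, whereas Eq.~(\ref{Yb}) gives $Y(\ell)>1$. We conclude that
\begin{equation}\label{freq}
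 \tau>0.895\,,\qquad0.79<2\omega<1.2\,,\qquad Y(\ell)>0.83\,.
\end{equation}

\emph{4. The inner solution.} By Eqs.~(\ref{inner}) and (\ref{freq}), $v''+1.21v\ge0$. We integrate backward from $\ell$ and write $w=\ell-z$ to obtain
\begin{equation}\label{vb}
 \frac{v}{v(\ell)}\ge\cos(1.1w)+\frac{0.83}{1.1}\sin(1.1w)\ge1+0.83w-0.76w^2\ge1+0.72\,r(1-r)\,.
\end{equation}

Equation (\ref{outer}) gives $u(\ell)>0$. It also gives $u'(\ell)<0$, because $(\sigma+\sigma^{-1})(\sigma^{-1}+x)>1+\tau x/d>2$. Let $k^2=2+2\omega$ and $q=\pi/(2\ell)=4\pi/7$, so that $k^2<3.2<q^2$. Variation of constants yields
\[
 u(z)=u(\ell)\cos kw-u'(\ell)\frac{\sin kw}{k}+\int_z^\ell\frac{\sin k(z'-z)}{k}\,2\phi^2(2u+v)\,dz'\,.
\]
Since $k\ell<\pi/2$, the function $u$ cannot reach $0$ as $z$ decreases from $\ell$ to $0$. Multiplying the first equation in (\ref{inner}) by $\cos qz$ and integrating now gives
\begin{equation}\label{key}
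 u'(0)=q\,u(\ell)-\int_0^\ell\left[2\phi^2(2u+v)+(q^2-k^2)u\right]\cos qz\,dz
 \le q\,u(\ell)-2\int_0^\ell\phi^2v\cos qz\,dz\,.
\end{equation}

\emph{5. The comparison.} By Eqs.~(\ref{xb}), (\ref{outer}), and (\ref{freq}),
\begin{equation}
 \frac{q\,u(\ell)}{x^2v(\ell)}=q\,d^2\left(\frac{1+d/(x\tau)}{\tau+xd}\right)^2
 \le q\,d^2\left(\frac{1+0.64/0.895}{0.895+d^2/0.64}\right)^2<0.28\,.
\end{equation}
In the last step, we use that the preceding expression increases with $d$ for $d^2\le1/20$.

The integrals $I_n=\int_0^1r^n\cos(\pi r/2)\,dr$ satisfy $I_0=2/\pi$, $I_1=2/\pi-4/\pi^2$, and $I_n=2/\pi-4n(n-1)I_{n-2}/\pi^2$ for $n\geq 2$. Hence $I_2>0.1205$, $I_3>0.0740$, and $I_4<0.0502$. Equations (\ref{phib}) and (\ref{vb}) give
\begin{equation}
 \frac{2}{x^2v(\ell)}\int_0^\ell\phi^2v\cos qz\,dz\ge\frac74\left[I_2+0.43(I_2-I_4)+0.72(I_3-I_4)\right]>0.29\,.
\end{equation}
Thus $u'(0)<0$ by Eq.~(\ref{key}), and $b'(0)>0$ by Eq.~(\ref{ub}).
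\end{pf}

Positivity persists for small $s>0$. Applying Lemma \ref{L3} on each side of this width proves Theorem \ref{T1}(c).

\subsection{Tall Steps of Arbitrary Shape}

We now prove Theorem \ref{T2}. Fix $\lambda>0$, set $z_0=\lambda\Delta g^{-2/3}$, and let $\Delta g\to\infty$. We rescale to the coordinate $y=2mz$, where $m=M_0\Delta g\,z_0$. The profile becomes
\begin{equation}
 g=\delta+\tfrac12\rho(y)\,,\qquad\rho(y)=\frac{G(y/\epsilon)}{M_0\epsilon}\,,\qquad\delta=\frac1{4m^2}\to0\,,\qquad\epsilon=2mz_0\to0\,.
\end{equation}
The function $\rho$ has unit mass on $y>0$ and concentrates at $0$. It satisfies
\begin{equation}\label{mom}
 \sup_y y^2\rho=O(\epsilon)\,,\qquad\frac1{2\delta}\int_0^\infty y^2\rho\,dy=8M_0^3M_2\lambda^6\,.
\end{equation}

Let $p=\phi'(0)$, so that $\phi\le py$ and $\phi'\le p$. Equation (\ref{gbar}) gives $p^2\le\delta+2p^2\int_0^\infty y\rho\,dy$, and hence $p\to0$. Equation (\ref{stat}) gives $0\le1-\phi'/p\le\int_0^y(2\delta+\rho)y'dy'$. Therefore, $\phi/(py)\to1$ locally uniformly on $[0,\infty)$.

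For each $\Delta g$, choose any $\omega$ with $v'(0)=0$, and renormalize so that $v(0)=1$. Then $v$ is a positive Neumann eigenfunction on the half-line, and hence the ground state, of
\begin{equation}
 -v''+Uv=-2\omega v\,,\qquad U=-2gD+2g\phi^2a/v\,.
\end{equation}
Because $0<a\le2v$, we have $|U+\rho|\le4\delta+3p^2y^2\rho$, which tends to $0$ uniformly. Additionally, $|\int_0^\infty\rho f^2dy-f(0)^2|=O(\epsilon^{1/2})\|f\|_{H^1}^2$. The quadratic form of this operator therefore converges in norm on $H^1$ to $\int_0^\infty f'^2dy-f(0)^2$, whose ground state is $e^{-y}$ with isolated eigenvalue $-1$. It follows that $2\omega\to1$ and that $v\to e^{-y}$ uniformly. Since $U\to0$ uniformly for $y\ge1$, the maximum principle also gives $a\le2v\le Ke^{-y/2}$.

The other component solves $u''+2(gD+\omega)u=2g\phi^2a$. Because $0\le2gD\le\rho+2\delta$, Gr\"onwall's inequality bounds the propagator of the homogeneous equation between $y$ and $y'$ by $Ke^{K\delta|y-y'|}$. Variation of constants from infinity then gives $u=O(p^2)$ uniformly, so $a=u+v\to e^{-y}$.

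Let $\psi$ solve the homogeneous equation with $\psi(0)=1$ and $\psi'(0)=0$. The concentration of $\rho$ changes its slope by $-1$ in the limit, so $\psi\to\cos y-\sin y$ locally uniformly. Green's identity, Eq.~(\ref{mom}), and dominated convergence now yield
\begin{align}
 -\frac{u'(0)}{2\delta p^2}=\int_0^\infty\psi\,a\left(\frac{\rho}{2\delta}+1\right)\frac{\phi^2}{p^2}\,dy
 &\longrightarrow8M_0^3M_2\lambda^6+\int_0^\infty y^2e^{-y}(\cos y-\sin y)\,dy\notag\\
 &=8M_0^3M_2\lambda^6-1\,.\label{amp}
\end{align}

Let $\lambda_*=(8M_0^3M_2)^{-1/6}$. For large $\Delta g$, Eqs.~(\ref{ub}) and (\ref{amp}) show that the bump is negative for fixed $\lambda<\lambda_*$ and positive for fixed $\lambda>\lambda_*$. Lemma \ref{L3} gives one stable width between any two such values of $\lambda$ and a second one at a larger width. Letting the two values approach $\lambda_*$ proves Theorem \ref{T2}.

Equation (\ref{amp}) also exhibits the mechanism. It is the golden-rule amplitude for two condensate atoms to scatter into the bound mode and the continuum. The first term comes from collisions inside the step, and the second comes from collisions outside of it. At the stable width (\ref{law}), the two contributions cancel.

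\subsection{Finiteness of the Set of Stable Widths}

It remains to prove Theorem \ref{T1}(b), for which we can take $\Delta g>0$. By Lemmas \ref{L2} and \ref{L3}, $\mathcal S$ is a compact subset of $(0,\infty)$. The frequency in condition (\ref{crit}) is unique and bounded, so it is continuous on $\mathcal S$.

The profile (\ref{step}) depends analytically on $z_0$ as an element of $L^\infty$. (For $s=0$, we first rescale the edges to $\pm1$.) The operator $L_+$ is invertible on odd functions, so the implicit function theorem shows that $\phi$ is analytic in $z_0$. For small $\gamma>0$, the weight $e^{-\gamma z}$ separates the exponent $-\kappa$ from the other three exponents in Lemma \ref{L1}. By exponential dichotomy \cite{Coppel}, Eq.~(\ref{ab}) then defines a surjective operator from $e^{-\gamma z}H^2(0,\infty)^2$ to $e^{-\gamma z}L^2(0,\infty)^2$ with a one-dimensional kernel. Hence $a'(0)$ and $b'(0)$ are analytic in $(\omega^2,z_0)$.

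Let a dot denote $\partial/\partial(\omega^2)$. Differentiating Eq.~(\ref{ab}) gives $L_+\dot a=-\omega^2\dot b-b$ and $L_-\dot b=-\dot a$. At a solution of condition (\ref{crit}), Green's identity yields
\begin{equation}
 a(0)\,\dot a'(0)+\omega^2b(0)\,\dot b'(0)=-2\int_0^\infty ab\,dz\ne0\,.
\end{equation}
We can therefore solve one of the two equations in (\ref{crit}) locally for $\omega$ as an analytic function of $z_0$. The other equation then identifies $\mathcal S$ locally with the zero set of an analytic function. Each point of $\mathcal S$ is consequently either isolated or interior, so the accumulation points of $\mathcal S$ form an open and closed subset of $(0,\infty)$. Because $\mathcal S$ is compact, this subset is empty and $\mathcal S$ is finite.

\section{Conclusions}

We examined the centered dark solitary wave in compensating linear and nonlinear steps of arbitrary height. We showed that it is linearly stable precisely when a single positive solution of the BdG equations extends evenly through the origin, and that it is exponentially unstable otherwise. This criterion establishes instability at all widths for $-1<\Delta g\le1$ with $\Delta g\neq0$, a range that contains the cases computed in Ref.~\cite{HPKK}. It also shows that this behavior does not extend to tall steps. Square and nearly square steps with $\Delta g\ge19$ have a finite set of at least two stable widths, and every sufficiently tall bump has a stable width that obeys Eq.~(\ref{law}).

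Several questions remain open. Our results place the onset of stable widths for the square step between $\Delta g=1$ and $\Delta g=19$, but they determine neither its exact value nor the exact number of such widths. Our stability statement is also a linear one. The embedded mode has negative energy and its second harmonic lies in the continuum, so we expect a slow nonlinear instability of the type described in Refs.~\cite{Cuc,KPS}. It would be interesting to determine the resulting lifetime and to look for the stable widths in experiments with spatially tuned Feshbach resonances.

\end{document}
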